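# Power counting of Dirac covariants in pseudoscalar Bethe–Salpeter wave functions from the positivity of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dominance of the leading Dirac covariants in the Bethe–Salpeter wave function of a pseudoscalar meson is usually inferred from fits or numerical solutions. We derive it in the form of inequalities. For the ground state of two degenerate quarks, positivity of the QCD measure makes the Euclidean wave function and the hadron-quark vertex, multiplied by $\gamma_5$, non-negative matrices at every relative momentum. The $\gamma_5$ amplitude therefore bounds the other three in quadrature, with no truncation of the kernel. This gives explicit bounds on the next-to-leading order (NLO) contributions to the leptonic decay constant and to the two-photon quark triangle, in terms of the leading order (LO) amplitudes alone. For unequal masses and attractive instantaneous vector kernels we prove $0\le f_P^{NLO}/f_P^{LO}\le[(\sqrt{m_1}-\sqrt{m_2})/(\sqrt{m_1}+\sqrt{m_2})]^2$ at any coupling. This ratio does not vanish in the heavy-light limit, so the inverse meson mass is not the general expansion parameter.

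## I. INTRODUCTION

Hadrons lie beyond the reach of perturbative Quantum Chromodynamics (QCD). Their structure is studied with lattice simulations, sum rules, and the Schwinger–Dyson and Bethe–Salpeter equations (BSE). The BSE gives direct access to decay amplitudes, but its kernel must be modelled. It is therefore useful to know which properties of its solutions are independent of the model.

The Bethe–Salpeter wave function (BSW) of a pseudoscalar meson (P-meson) contains four Dirac covariants [1], and numerical solutions show that they are of unequal importance [2–4]. Bhatnagar and Li proposed to order them in inverse powers of the meson mass $M$ [5]. Bhatnagar, Li and Mahecha [6] tested this rule at NLO under the Covariant Instantaneous Ansatz (CIA). They fitted three constants to five leptonic decay constants $f_P$ and then calculated two radiative decay constants $F_P$. Their NLO share of $f_P$ fell from 40% for $K$ to 4% for $B$, while the pion, at 75%, was treated as an exception.

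The scheme was later applied to vector mesons at NLO [7] and used alongside the Salpeter constraints [8]. Recent covariant studies still assess the covariants within particular models [9], or omit the two subleading ones on the strength of such calculations [10]. To our knowledge, no inequality derived from QCD limits the omitted covariants. A dimensional argument cannot provide one, because it says nothing about their coefficients.

In this paper we bound those coefficients. We find:

a) In QCD with degenerate valence quarks, the ground-state $\gamma_5$ amplitude is non-negative and dominates the other three at every Euclidean momentum, Eq. (7). The pion is included.

b) The same holds in the four-dimensional ladder BSE with dressed quarks, with additional bounds that are independent of the interaction, Eq. (11).

c) For equal masses, the relative order $q/M$ assumed in [6] for NLO contributions becomes an upper bound with an explicit constant, Eqs. (15) and (30).

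d) Under CIA, stronger bounds hold for arbitrary quark masses, Eqs. (24) and (27). For heavy-light mesons the $1/M$ counting fails.

The starting point for a) is the positivity used by Weingarten, Vafa and Witten to compare correlation functions and hadron masses [11,12]. The additional step here is to separate the quark and antiquark fields and to read the correlator as a positive kernel in their positions.

Section II establishes the positivity of the BSW. Section III treats $f_P$, Section IV treats $F_P$, and Section V contains the discussion.

## II. THE BSW AND ITS POSITIVITY

### A. Dirac structure of the BSW and of the hadron-quark vertex

We use the Euclidean metric and Hermitian Dirac matrices. In the rest frame $P=(\mathbf 0,iM)$. The relative momentum $q=(k\mathbf n,q_4)$ is real, with $|\mathbf n|=1$. The Hermitian matrices

$$\tau_1=\gamma_4,\qquad \tau_2=\boldsymbol\gamma\cdot\mathbf n,\qquad \tau_3=-i\gamma_4\,\boldsymbol\gamma\cdot\mathbf n$$

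obey the Pauli algebra. For equal masses the BSW and the vertex are related by $\Psi=S(p_+)\Gamma S(p_-)$, with $p_\pm=q\pm P/2$. Rotational invariance and parity give

$$\Psi=X\gamma_5,\quad X=\psi_0+\sum_{i=1}^3\psi_i\tau_i,\qquad \Gamma=Y\gamma_5,\quad Y=g_0+\sum_{i=1}^3 g_i\tau_i. \tag{1}$$

The amplitudes are arbitrary functions of $k$ and $q_4$. Following [6], we call the indices 0, 1 LO and the indices 2, 3 NLO. The part of $\gamma\cdot q$ along $P$ is counted with $\tau_1$. The constants $B_i$ of [6] correspond to

$$g_1/g_0=-B_1/B_0,\qquad g_3/g_0=2kB_3/(MB_0), \tag{2}$$

when $B_2=0$, as charge conjugation requires of a constant $B_2$ for equal masses.

Write the dressed propagator as $S(p)=\sigma(p^2)[\mathcal M(p^2)-i\gamma\cdot p]$, with $\sigma$ and $\mathcal M$ analytic and real for spacelike momenta. Since $p_-$ is the complex conjugate of $p_+$, we have $\gamma_5S(p_-)\gamma_5=S(p_+)^\dagger$. Hence

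$$X=S_+YS_+^\dagger,\qquad S_+\equiv S(p_+)=\sigma\left[\mathcal M+\left(\tfrac M2-iq_4\right)\tau_1-ik\tau_2\right]. \tag{3}$$

We take $S_+$ to be finite and invertible, which is needed to define the vertex.

### B. Positivity in QCD and the power counting scheme

Consider the lightest P-meson made of two distinct flavours $u,d$ of equal mass. This covers the pion in the isospin limit, and $\eta_c$ and $\eta_b$ when annihilation into gluons is neglected. We use two standard premises.

(i) The lattice-regularized measure for the gauge field $A$, including the quark determinant, is non-negative and translation invariant. The quark propagator obeys $S_A(z,y)=\gamma_5S_A(y,z)^\dagger\gamma_5$ [11,12]. The gauge is fixed with a non-negative weight on each orbit, as in lattice Landau gauge.

(ii) The lightest meson dominates the three-point function when its source is moved to the distant past. This is the Euclidean definition of the BSW.

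Contract $u(x)\bar d(y)$ with the source $\bar u\gamma_5d(z)$ and sum over the slice $z_4=-t$. By (i), the result is $C_t(x,y)\gamma_5$ up to an overall sign, where

$$C_t(x,y)=\sum_{\mathbf z}\left\langle \mathrm{tr}_{\rm colour}\,S_A(x,z)S_A(y,z)^\dagger\right\rangle .$$

For any finitely supported spinor function $h$,

$$\sum_{x,y}h(x)^\dagger C_t(x,y)h(y)=\sum_{\mathbf z,\,c}\Big\langle\Big\|\sum_yS_A(y,z)^\dagger\,[h(y)\otimes e_c]\Big\|^2\Big\rangle\ge0, \tag{4}$$

where $e_c$ runs over a colour basis. By (ii) and translation invariance,

$$\lim_{t\to\infty}e^{Mt}C_t(x,y)=c_0\,e^{-M(x_4+y_4)/2}\,\tilde X(x-y). \tag{5}$$

Here $\tilde X$ is the Fourier transform of $X$, and we choose the phase of the meson state so that $c_0>0$.

The centre-of-mass factor in (5) is real and factorizes, so it can be absorbed in the test function. Putting $h(x)=e^{Mx_4/2}v(x)$ in (4) and taking the limit gives

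$$\sum_{x,y}v(x)^\dagger\tilde X(x-y)\,v(y)\ge0 \tag{6}$$

for every finitely supported $v$. Thus $\chi^\dagger\tilde X\chi$ is a positive-definite function for each constant spinor $\chi$.

By Bochner's theorem, the Fourier transform of a positive-definite function is a non-negative measure. The same is true for positive-definite distributions [13]. Property (6) survives multiplication by a positive field renormalization and passage to the infinite-volume and continuum limits. Therefore $X(q)\ge0$ as a matrix. Equation (3) then gives $Y=S_+^{-1}X(S_+^{-1})^\dagger\ge0$.

It follows that all amplitudes in (1) are real. The eigenvalues of $X$ are $\psi_0\pm|\boldsymbol\psi|$, and similarly for $Y$. We obtain our main result,

$$\boxed{\ \psi_0\ge\sqrt{\psi_1^2+\psi_2^2+\psi_3^2},\qquad g_0\ge\sqrt{g_1^2+g_2^2+g_3^2}\quad\text{for all real }q.\ } \tag{7}$$

No kernel and no expansion have been used. Equality in the first relation is approached in a weakly bound state, because $S_+$ becomes proportional to a rank-one matrix in the Pauli algebra as $p_+$ nears the quark mass shell.

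Equation (7) also supplies a small parameter. It gives $\psi_2^2+\psi_3^2\le(\psi_0-\psi_1)(\psi_0+\psi_1)$. For any weight $\rho(q)\ge0$, the Cauchy–Schwarz inequality then yields

$$\left(\int\rho\sqrt{\psi_2^2+\psi_3^2}\right)^2\le\left(\int\rho\,\psi_0\right)^2-\left(\int\rho\,\psi_1\right)^2. \tag{8}$$

This also holds at finite lattice spacing. There $2\sqrt{\psi_2^2+\psi_3^2}$ is replaced by the trace norm of the block $X_{+-}$ between the eigenspaces of $\gamma_4$, and one uses $\|X_{+-}\|_1^2\le\mathrm{tr}X_{++}\,\mathrm{tr}X_{--}$, valid for any non-negative matrix.

For $\rho=1$ the integrals on the right are the matrix elements of the bare pseudoscalar density and axial current. The axial Ward identity [14] relates them by $M\int\psi_1=2m_0\int\psi_0$, where $m_0$ is the current quark mass at the cutoff. Hence

$$\int d^4q\,\sqrt{\psi_2^2+\psi_3^2}\ \le\ \sqrt{1-\frac{4m_0^2}{M^2}}\ \int d^4q\,\psi_0 . \tag{9}$$

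The NLO covariants must therefore be small whenever the quark masses make up nearly all of $M$. Equation (9) is informative for heavy quarks with a cutoff of the order of their mass. As the cutoff is removed, $m_0$ decreases logarithmically, and (8) should be used with a localized weight.

### C. BSE kernel and the ladder wave function

A truncated BSE need not inherit (7), so we examine the ladder equation directly. Let $\ell=q-q'$, $\hat\ell=\ell/|\ell|$, and let $0\le\xi\le1$ be the gauge parameter. The equation is $Y=T_MY$, where

$$(T_MY)(q)=\int\frac{d^4q'}{(2\pi)^4}\,d(\ell^2)\,\mathcal D\big[X(q')\big],\qquad \mathcal D[X]=\gamma_\mu X\gamma_\mu-(1-\xi)(\gamma\cdot\hat\ell)X(\gamma\cdot\hat\ell), \tag{10}$$

and $X$ is given by (3). We take $d\ge0$ and locally integrable, as in the interactions of [3,15]. Momenta are restricted to a ball of arbitrary radius $\Lambda$ on which $S_+$ is continuous. Then $T_M$ is compact on continuous functions, because convolution with an integrable function maps bounded sets to equicontinuous ones. None of our bounds depends on $\Lambda$.

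We use the Krein–Rutman theorem [16]: if a compact operator on a real Banach space has spectral radius $r>0$ and preserves a closed pointed convex cone with dense span, then $r$ is an eigenvalue with an eigenvector in that cone.

We assume the usual stability condition that $r(M)<1$ for small $M$. Below the first mass at which $r(M)=1$ there is no solution. At that mass the theorem provides one, so it is the ground state. Consequently *the ground state lies in any such invariant cone*. If the level is degenerate, this applies to one of its members.

Let $e_1,e_2,e_3$ be orthonormal vectors orthogonal to $\ell$. Then

$$\mathcal D[X]=\sum_{i=1}^3(\gamma\cdot e_i)X(\gamma\cdot e_i)+\xi\,(\gamma\cdot\hat\ell)X(\gamma\cdot\hat\ell).$$

Both this map and (3) preserve non-negative matrices. The ladder ground state therefore obeys (7).

One more application of the kernel gives further bounds. For Hermitian $N$ and $X\ge0$,

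$$\tfrac14\left|\mathrm{Tr}\,N\mathcal D[X]\right|=\tfrac14\left|\mathrm{Tr}\,\mathcal D[N]X\right|\le\|\mathcal D[N]\|\,\psi_0 .$$

We have $\mathcal D[1]=3+\xi$. Since $\gamma_\mu\tau_3\gamma_\mu=0$, we have $\|\mathcal D[\tau_3]\|=1-\xi$. For a real unit vector $e$, split along and across $\ell$,

$$\mathcal D[\gamma\cdot e]=-(3-\xi)\gamma\cdot e_\parallel-(1+\xi)\gamma\cdot e_\perp,$$

whose norm is at most $3-\xi$. Inserting these values in (10),

$$\sqrt{g_1^2+g_2^2}\le\frac{3-\xi}{3+\xi}\,g_0,\qquad |g_3|\le\frac{1-\xi}{3+\xi}\,g_0 . \tag{11}$$

In Landau gauge the tensor amplitude never exceeds $g_0/3$. In Feynman gauge it vanishes, as is well known, and the axial amplitudes together never exceed $g_0/2$.

## III. CALCULATIONS AND RESULTS FOR $f_P$

### A. Leptonic decays of equal-mass P-mesons

The axial current projects out $\psi_1$, so $f_P\propto\int d^4q\,\psi_1$. As in [6], let $f_P^{(i)}$ be the part due to the vertex amplitude $g_i$, with $f_P^{LO}=f_P^{(0)}+f_P^{(1)}$ and $f_P^{NLO}=f_P^{(2)}+f_P^{(3)}$. The normalizer is common to all four parts and cancels in their ratios.

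Multiplying out $S_+^\dagger\tau_1S_+$ gives $\psi_1=|\sigma|^2\sum_in_ig_i$, with

$$n_0=M\,\mathrm{Re}\mathcal M-2q_4\,\mathrm{Im}\mathcal M,\quad n_1=|\mathcal M|^2+\tfrac{M^2}4+q_4^2-k^2,\quad n_2=2kq_4,\quad n_3=2k\,\mathrm{Re}\mathcal M. \tag{12}$$

By (7),

$$|n_2g_2+n_3g_3|\le2k\sqrt{q_4^2+(\mathrm{Re}\mathcal M)^2}\ \sqrt{g_0^2-g_1^2}. \tag{13}$$

This holds in QCD. It bounds the NLO integrand by the LO amplitudes and the quark propagator.

For a constituent mass $\mathcal M=m>M/2$, the weight $n_0=mM$ is positive and (13) becomes

$$|n_2g_2+n_3g_3|\le\epsilon\,n_0\sqrt{g_0^2-g_1^2},\qquad \epsilon=\frac{2k}{M}\sqrt{1+\frac{q_4^2}{m^2}} . \tag{14}$$

Integrating,

$$\boxed{\ |f_P^{NLO}|\le\langle\epsilon\rangle\,f_P^{(0)},\ } \tag{15}$$

where the average uses the non-negative, regularized integrand of $f_P^{(0)}$. For an instantaneous vertex $g_2=0$, since charge conjugation makes it odd in $q_4$. Then $\epsilon$ can be replaced by $2k/M$. This is the rule of [5,6], with the size of the coefficients now supplied by (7).

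For the pion $\epsilon$ is not small. In Feynman gauge, however, the dynamics removes the factor $1/M$. The map (3) acts on $(g_0,\mathbf g)$ as a Lorentz transformation times a positive number. Its boost velocity $\beta$ is read from

$$S_+S_+^\dagger=|\sigma|^2(Z+mM\tau_1-Mk\tau_3),\qquad Z=m^2+q^2+M^2/4,$$

so $\beta=M\sqrt{m^2+k^2}/Z\le M/m$. Addition of velocities gives $|\boldsymbol\psi|/\psi_0\le M/m+|\mathbf g|/g_0$. The kernel then at least halves the largest value of this ratio, since it multiplies scalars by $4$, vectors by $-2$ and tensors by $0$.

Hence the cone $|\mathbf g|\le\min(1,M/m)\,g_0$ is invariant, and it contains the ground state. Using $g_3=0$,

$$|n_2g_2+n_3g_3|\le\frac{2k|q_4|}{m^2}\,n_0g_0 . \tag{16}$$

This bound is uniform as $M\to0$.

### B. Unequal-mass P-mesons under CIA

For $m_1\ne m_2$ the two propagators are no longer adjoint to each other, and a different cone is needed. We first recall the standard Salpeter reduction [17]. Take $m_1\ge m_2$ and $0<M<\mu$, with

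$$\mu=m_1+m_2,\quad \omega_i=\sqrt{m_i^2+k^2},\quad \Omega=\omega_1+\omega_2,$$

$$\tan\theta_i=\frac k{m_i},\qquad \varphi=\frac{\theta_1+\theta_2}2,\qquad \delta=\frac{\theta_2-\theta_1}2 .$$

Substituting $\omega_i=k/\sin\theta_i$ and $m_i=k\cot\theta_i$ gives the first relation below. The second follows because $\tan2\delta=k(m_1-m_2)/(m_1m_2+k^2)$ is largest at $k^2=m_1m_2$:

$$\Omega\cos\varphi=\mu\cos\delta,\qquad 0\le\tan\delta\le\kappa\equiv\frac{\sqrt{m_1}-\sqrt{m_2}}{\sqrt{m_1}+\sqrt{m_2}} . \tag{17}$$

Let $h_i=m_i\tau_1-k\tau_3$, and give quark $i$ the fraction $m_i/\mu$ of $P$. Then

$$X=(h_1+iq_4-m_1M/\mu)^{-1}\,\tau_1Y\tau_1\,(h_2-iq_4-m_2M/\mu)^{-1}.$$

The projectors on $h_i=\pm\omega_i$ are $\Lambda_i^\pm=\frac12R_i(1\pm\tau_1)R_i^\dagger$, where $R_i=e^{-i\theta_i\tau_2/2}$. Under CIA the vertex is independent of $q_4$, and contour integration gives

$$\begin{aligned}\int\frac{dq_4}{2\pi}X&=\sum_\pm\frac{\Lambda_1^\pm\tau_1Y\tau_1\Lambda_2^\pm}{\Omega\mp M}\\&=s\,(\cos\delta+i\tau_2\sin\delta)+u\,(\tau_1\cos\varphi-\tau_3\sin\varphi).\end{aligned} \tag{18}$$

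Here, writing $g_2=-i\bar g_2$,

$$s=\frac{\Omega a+Mb}{\Omega^2-M^2},\quad u=\frac{Ma+\Omega b}{\Omega^2-M^2},\quad a=g_0\cos\delta+\bar g_2\sin\delta,\quad b=g_1\cos\varphi+g_3\sin\varphi . \tag{19}$$

The decay constant is proportional to $\int d^3k\,u\cos\varphi$, that is,

$$f_P\propto\int d^3k\,\frac{\cos\varphi}{\Omega^2-M^2}\Big[Mg_0\cos\delta+\Omega g_1\cos\varphi+M\bar g_2\sin\delta+\Omega g_3\sin\varphi\Big]. \tag{20}$$

The four terms give $f_P^{(0)},\dots,f_P^{(3)}$.

We call a kernel attractive if its scalar part $w(|\mathbf k-\mathbf k'|)$ is non-negative, non-increasing and locally integrable. Coulomb, Yukawa and Gaussian wells, and their sums, are examples. For $l=0,1$ define

$$W_l[f](k)=\int_{k'\le\Lambda}\frac{d^3k'}{(2\pi)^3}\,w(|\mathbf k-\mathbf k'|)\,(\mathbf n\cdot\mathbf n')^l f(k').$$

Then $0\le W_1[f]\le W_0[f]$ for $f\ge0$. With the spin structure $\gamma_\mu\otimes\gamma_\mu$ used in [6,8], Eq. (18) shows that $T_M$ produces the amplitudes

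$$g_0'=4W_0[s\cos\delta],\quad g_1'=-2W_0[u\cos\varphi],\quad \bar g_2'=2W_1[s\sin\delta],\quad g_3'=0. \tag{21}$$

We can thus drop $g_3$, and also $\bar g_2$ when $\kappa=0$. We claim that $T_M$ preserves the cone

$$0\le-g_1\le\frac{M}{2\mu}\,g_0,\qquad 0\le\bar g_2\le\frac\kappa2\,g_0 . \tag{22}$$

Suppose (22) holds. Then $a\ge g_0\cos\delta\ge0$, and (17) gives $0\le-\Omega b\le Ma/2$. From (19) it follows that $u\ge0$ and $Ms-\Omega u=-b\ge0$. Using (17) again, together with $\Omega\ge\mu$,

$$0\le u\cos\varphi\le\frac{\mu M}{\Omega^2}\,s\cos\delta\le\frac M\mu\,s\cos\delta,\qquad 0\le s\sin\delta\le\kappa\,s\cos\delta . \tag{23}$$

Inserting (23) in (21) reproduces (22) for the primed amplitudes. The cone has interior points, so by Section II C the ground state satisfies (22).

In the bracket of (20), the LO terms sum to $(Mg_0+\mu g_1)\cos\delta$, which is at least $\frac12Mg_0\cos\delta$. The NLO term lies between $0$ and $\frac12\kappa^2Mg_0\cos\delta$. Therefore

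$$\boxed{\ 0\le\frac{f_P^{NLO}}{f_P^{LO}}\le\kappa^2,\qquad \frac{f_P^{NLO}}{f_P}\le\frac12-\frac{\sqrt{m_1m_2}}{m_1+m_2}.\ } \tag{24}$$

The LO covariants thus supply more than half of $f_P$, for every attractive $w$ and all quark masses.

The ratio in (24) is not $O(1/M)$. To see this, let $m_1\to\infty$ with $m_2$, $\Lambda$ and $E_b=\mu-M>0$ fixed. Keep the shape of $w$ fixed, positive and strictly decreasing, and adjust its strength so that $r=1$. Then $\varphi,\delta\to\theta_2/2$ and $u-s\to0$, and the operators converge in norm. The limiting equation is

$$(\omega_2-m_2+E_b)\,s=\cos\delta\,W_0[s\cos\delta]+\sin\delta\,W_1[s\sin\delta].$$

Its kernel is strictly positive, so its spectral radius is positive and the required strength has a finite nonzero limit.

By compactness, every sequence of normalized ground states has a subsequence converging to a solution with $s\ge0$ and $s\not\equiv0$. For that solution $\bar g_2=2W_1[s\sin\delta]>0$ at all $k>0$. Equation (20) then gives

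$$\liminf_{m_1\to\infty}\ f_P^{NLO}/f_P^{LO}>0 . \tag{25}$$

In the notation of [6], $|B_2/B_0|$ must grow like $M$. This agrees with heavy-quark symmetry, since the motion of the light quark is not suppressed by the heavy mass.

### C. Confining kernel

An unbounded confining potential is not attractive in the above sense. Among the scalar, vector and time-component vector structures, Olsson, Veseli and Williams found stable confinement only for the last [17]. We therefore take $\gamma_4\otimes\gamma_4$, with a potential equal to a constant $V_0\ge0$ plus an attractive part $w$. We also assume $-\ell w'(\ell)\le p\,w(\ell)$ for some $p$.

The screened Cornell potential $-\alpha/r+\sigma_s(1-e^{-\nu r})/\nu$ is of this type, with

$$V_0=\frac{\sigma_s}\nu,\qquad w=\frac{4\pi\alpha}{\ell^2}+\frac{8\pi\sigma_s}{(\ell^2+\nu^2)^2},\qquad p=4 .$$

Equation (19) is equivalent to $\Omega s-Mu=a$ and $\Omega u-Ms=b$. The constant contributes $-V_0s$ to $a$ and $-V_0u$ to $b$. We count it as part of the quark energies, which replaces $\Omega$ by $\Omega+V_0$ in (19) and (20) and allows $M<\mu+V_0$. The remaining vertex is

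$$g_0'=W_0[s\cos\delta],\quad g_1'=W_0[u\cos\varphi],\quad \bar g_2'=W_1[s\sin\delta],\quad g_3'=W_1[u\sin\varphi].$$

Let $\zeta=\mathbf n\cdot\mathbf n'$, and let $k_<$ and $k_>$ be the smaller and larger of $k,k'$. We have $\partial_\zeta w\le p\,w\,kk'/\ell^2$ and $\ell^2\ge k_>^2(1-\zeta^2)$. Integration by parts gives

$$\int_{-1}^1\zeta w\,d\zeta=\frac12\int_{-1}^1(1-\zeta^2)\,\partial_\zeta w\,d\zeta\le\frac p2\,\frac{k_<}{k_>}\int_{-1}^1w\,d\zeta .$$

Also, $k\,d\theta_i/dk=\frac12\sin2\theta_i$ implies

$$\frac{d\ln\tan\delta}{d\ln k}=\cos2\varphi,\qquad \frac{d\ln\tan\varphi}{d\ln k}=\cos2\delta .$$

Both derivatives have modulus at most one. Hence $(k_</k_>)\tan\delta(k')\le\tan\delta(k)$, and likewise for $\varphi$.

Non-negative amplitudes give $s,u\ge0$. The two estimates then show that $T_M$ preserves the cone

$$g_0,g_1\ge0,\qquad 0\le\bar g_2\le\tfrac p2\,g_0\tan\delta,\qquad 0\le g_3\le\tfrac p2\,g_1\tan\varphi . \tag{26}$$

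Its span is dense among continuous amplitudes with $\bar g_2(0)=g_3(0)=0$, where $\bar g_2$ is again dropped if $m_1=m_2$. So it contains the ground state.

We insert (26) in (20) and use $\tan\delta\le\tan\varphi\le\frac12(\tan\theta_1+\tan\theta_2)$. This gives

$$0\le\frac{f_P^{NLO}}{f_P^{LO}}\le\frac p2\langle\tan^2\varphi\rangle\le\frac p8\left(\frac1{m_1}+\frac1{m_2}\right)^2\langle k^2\rangle, \tag{27}$$

where the average uses the LO integrand. The correction is of second order in the momentum, and its scale is the reduced quark mass. The constant is independent of the screening parameter $\nu$, however small.

### D. Numerical values of the bounds

Table I evaluates (24) for the masses of [6]: $m_{u,d}=0.265$, $m_s=0.415$, $m_c=1.530$ and $m_b=4.900$ GeV. The bound depends only on the mass ratio. For $D$, $D_s$ and $B$, the condition $M<\mu$ is met after a common rescaling of these masses by 5%.

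| | $\pi$ | $K$ | $D$ | $D_s$ | $B$ |
|---|---|---|---|---|---|
| Upper bound (24) | 0 | 1.3% | 14.6% | 9.1% | 28.0% |
| Fit of Ref. [6] | 75% | 40% | 10% | 9% | 4% |

*Table I. NLO share of $f_P$. The bounds, rounded upward, hold for every attractive $\gamma_\mu\otimes\gamma_\mu$ kernel under CIA.*

No kernel in this class can produce the large shares fitted for $\pi$ and $K$. The fitted NLO part of $f_\pi$ comes entirely from $B_3$. By (21), that amplitude vanishes for a $\gamma_\mu\otimes\gamma_\mu$ kernel with any scalar part, including a confining one.

The fitted values $B_1/B_0=0.3727$ and $B_3/B_0=0.0821$ can also be tested through (2). For the pion they violate the Landau-gauge bound (11) above $k\approx0.28$ GeV, and the QCD bound (7) above $k\approx0.79$ GeV.

## IV. RADIATIVE DECAY CONSTANTS OF NEUTRAL P-MESONS

We treat $P\to\gamma\gamma$ through the quark triangle, with constituent mass $m>M/2$ and bare photon vertices as in [6]. The hadron-quark vertex may be any function satisfying (7).

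Let the photons travel along the third axis, with polarizations along the first and second. The exchanged quark has the real momentum $q+Q$, where $Q=(0,0,M/2,0)$. Its denominator is $\Delta_3=Z+Mk\zeta$, where now $\zeta=\mathbf n\cdot\hat{\mathbf z}$. Since $\gamma_5\gamma_1\gamma_2=\pm\gamma_3\gamma_4$,

$$\mathrm{Tr}\big[X\gamma_5\gamma_1\big(m-i\gamma\cdot(q+Q)\big)\gamma_2\big]\propto\left(k\zeta+\tfrac M2\right)\psi_1-\zeta q_4\psi_2+m\zeta\psi_3 .$$

The crossed diagram gives the same integral after $\zeta\to-\zeta$. The amplitude $\psi_1$ is given by (12), and (3) gives the other two:

$$\begin{aligned}\psi_2/|\sigma|^2&=2kq_4\,g_1+\left(m^2+k^2-q_4^2-\tfrac{M^2}4\right)g_2-2mq_4\,g_3,\\ \psi_3/|\sigma|^2&=-Mk\,g_0-2mk\,g_1+2mq_4\,g_2+\left(m^2-q^2-\tfrac{M^2}4\right)g_3 .\end{aligned}$$

Collecting terms, $F_P\propto\int d^4q\,|\sigma|^2\Delta_3^{-1}\sum_ir_ig_i$, with

$$\begin{aligned}r_0&=\tfrac12mM^2,& r_1&=\tfrac12Mn_1-\zeta k\left(Z-\tfrac{M^2}2\right),\\ r_2&=q_4(Mk+\zeta Z),& r_3&=m\left[Mk+\zeta\left(Z-\tfrac{M^2}2\right)\right].\end{aligned} \tag{28}$$

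The $g_i$ do not depend on $\zeta$. Put $t=Mk/Z<1$. The mean of $\zeta$ with weight $1/\Delta_3$ is $-\lambda t$, where

$$\lambda=\frac1t\left(\frac1t-\frac1{\operatorname{artanh}t}\right).$$

Since $t\le\operatorname{artanh}t\le t/(1-t^2)$, we have $0\le\lambda\le1$. The angular integration thus replaces $r_2$ and $r_3$ by

$$\bar r_2=Mkq_4(1-\lambda),\qquad \bar r_3=Mkm\left[1-\lambda\left(1-\frac{M^2}{2Z}\right)\right]. \tag{29}$$

As $Z>M^2/2$, the last factor in each expression lies in $[0,1]$. Therefore $(\bar r_2^2+\bar r_3^2)^{1/2}\le\epsilon\,r_0$, with the same $\epsilon$ as in (14). Equation (7) now gives

$$\boxed{\ |F_P^{NLO}|\le\langle\epsilon\rangle_\gamma\,F_P^{(0)},\ } \tag{30}$$

where the average uses the non-negative integrand of $F_P^{(0)}$.

As in Section III A, $\epsilon$ can be replaced by $2k/M$ for an instantaneous vertex, and by $2k|q_4|/m^2$ for the Feynman-gauge ladder ground state. For the instantaneous $\gamma_\mu\otimes\gamma_\mu$ kernel, (21) gives $F_P^{NLO}=0$ for both $\pi^0$ and $\eta_c$.

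## V. DISCUSSION

We have replaced the fitted hierarchy of Dirac covariants by inequalities that hold to all orders in the relative momentum. The central one is Eq. (7). In the common notation

$$\Gamma=\gamma_5\left[iE+\gamma\cdot P\,F+\gamma\cdot q\,(q\cdot P)\,G+\sigma_{\mu\nu}q_\mu P_\nu H\right],$$

it reads

$$E\ \ge\ M\sqrt{(F+q_4^2G)^2+k^2\left(q_4^2G^2+H^2\right)} .$$

It explains why the $\gamma_5$ amplitude of the ground state dominates and does not change sign. It is also a necessary condition on lattice wave functions, on solutions beyond the ladder approximation, and on algebraic models.

The rule of [5,6] is confirmed as an upper bound for equal masses, for both $f_P$ and $F_P$. It needs correction in two places. For vector kernels the small pion mass does not enhance the NLO terms, as (16) and (24) show. In heavy-light mesons the large meson mass does not suppress them, as (25) shows. Under CIA the controlling quantities are $\kappa^2$ for the vector kernel, and the squared ratio of momentum to reduced mass for the confining kernel.

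These results have definite limits. Equations (7)–(9) and (13) concern the ground state with degenerate valence quarks, and they rest on premises (i) and (ii) and on the existence of the continuum limit. The unequal-mass results are proved under CIA only. Equations (15) and (30) compare the NLO terms with the $\gamma_5$ term, whereas (24) and (27) compare them with the whole LO sum. All the bounds concern contributions within the full solution, and we have not recalculated the decay constants themselves. An extension of (7) to unequal masses in QCD, and a Landau-gauge counterpart of (16), remain open.
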